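\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\xto}[1]{\xrightarrow{#1}}
\newcommand{\MRto}{\xrightarrow[\text{MR}]{}}

\title{A short proof that regular polygons of prime order\\ are canonically Ramsey}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A finite Euclidean set \(C\) is \textit{canonically Ramsey} if some finite set \(S\), however it is coloured and with however many colours, contains a monochromatic or rainbow copy of \(C\). Randall Shaw proved that, for \(p\) prime, every power of the regular \(p\)-gon \(C\) is canonically Ramsey, with \(S=p^{-p/2}C^n\) for large \(n\). We give a short, self-contained proof, in which the iterated use of Ramsey's theorem is replaced by a single cancellation in a group of ultrafilters. The proof also improves the scaling from \(p^{-p/2}\) to \(p^{-1}\).
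\end{abstract}

\section{Introduction}

A \textit{configuration} is a finite subset of a Euclidean space, and a \textit{copy} of it is an isometric image. A coloured set is \textit{monochromatic} if its points all have one colour, and \textit{rainbow} if no two of them share a colour. For configurations \(S\) and \(C\), the notation \(S\xto{r}C\) means that every \(r\)-colouring of \(S\) has a monochromatic copy of \(C\), and \(C\) is \textit{Ramsey} if such an \(S\) exists for each \(r\). This notion goes back to Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer, and Straus \cite{egmrss}. K\v{r}\'i\v{z} \cite{kriz} proved that regular polygons are Ramsey, and a recent preprint of OpenAI \cite{openai} gives an algebraic classification of all Ramsey sets.

In the canonical problem the number of colours is unrestricted. We write
\[S\MRto C\]
when every colouring of \(S\) has a copy of \(C\) that is monochromatic or rainbow, and call \(C\) \textit{canonically Ramsey} if this holds for some configuration \(S\). The definition is due to Mao, Ozeki, and Wang \cite{mow}. The property was subsequently established for triangles and rectangles by Fang, Ge, Shu, Xu, Xu, and Yang \cite{fang}, for simplices by Ge, Shu, Xu, and Yu \cite{ge}, and for cuboids and products of simplices by Randall Shaw \cite{cuboids,products}. Randall Shaw \cite{pentagon} then proved the following.

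\begin{theorem}\label{thm:main}
Every regular polygon with a prime number of vertices is canonically Ramsey.
\end{theorem}

His result is more precise: if \(C\) is a regular \(p\)-gon with \(p\) prime, then for each \(k\) there is an \(n\) with \(p^{-p/2}C^n\MRto C^k\). Most of the proof is spent finding a scaled power of \(C\) on which the colouring is suitably invariant. This takes \(p\) rounds of an induction modelled on that of K\v{r}\'i\v{z}, which tracks two partial forms of invariance and applies the hypergraph Ramsey theorem in every round. Sagdeev \cite{sagdeev}, with a proof credited largely to ChatGPT, has since shown that every Ramsey set is canonically Ramsey. That argument uses the classification in \cite{openai}, the Hales--Jewett theorem, and a product induction, and its witness \(S\) is not a scaled power of \(C\).

We obtain the invariance in one step, with no induction and no appeal to a Ramsey-type theorem. The only background needed is Zorn's lemma and the compactness of the space of ultrafilters. The shorter argument also gives a stronger statement.

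\begin{theorem}\label{thm:mainplus}
Let \(p\) be prime and let \(C\) be a regular \(p\)-gon. For every \(k\geq 1\) there is an \(n\) such that
\[p^{-1}C^n\MRto C^k.\]
\end{theorem}

Taking \(k=1\) gives Theorem \ref{thm:main}. Repeating each coordinate \(p^{p-2}\) times embeds \(p^{-1}C^n\) isometrically in \(p^{-p/2}C^{np^{p-2}}\), so the precise result of \cite{pentagon} follows too.

The notion of invariance, and the way it is exploited in Section \ref{sec:copy}, come from \cite{pentagon}. Our contribution is the construction in Section \ref{sec:invariant}, which combines two classical ingredients. One is a minimal idempotent ultrafilter on words, as used in proofs of the Hales--Jewett theorem \cite{bbh,blass}. The other is the cancellation behind Levin's solution of positive equations over groups \cite{levin}. Ultrafilters are also used in \cite{openai}, within a much longer argument, to turn group identities into monochromatic configurations.

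\section{Notation and outline}

Label the vertices of \(C\) by \(\Z_p\) in cyclic order. A point of \(C^n\) is then a word of length \(n\) over the alphabet \(\Z_p\), and
\[W=\bigcup_{n\geq 1}C^n\]
is a semigroup under concatenation. Let \(\sigma\colon C^m\to C^{pm}\) replace each letter \(a\) by the \textit{block}
\[a\,(a+1)\cdots(a+p-1).\]
This is the `standard emulated copy' of \cite{pentagon}. Each map \(a\mapsto a+j\) is a rotation of \(C\), so \(\sigma\) multiplies all distances by \(\sqrt p\).

For a semigroup \(T\), let \(\beta T\) be the set of ultrafilters on \(T\), with elements of \(T\) regarded as principal ultrafilters. A statement holds \textit{for \(q\)-most \(x\)} if the set of \(x\) satisfying it belongs to the ultrafilter \(q\). This quantifier commutes with negation and with finite conjunctions. The usual associative product on \(\beta T\) is given by
\begin{equation}\label{eq:product}
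A\in q_1\cdots q_t\iff \text{for \(q_1\)-most \(x_1\), \dots, for \(q_t\)-most \(x_t\), }\ x_1\cdots x_t\in A.
\end{equation}
With the sets \(\{q:A\in q\}\) as a basis, \(\beta T\) is compact Hausdorff, and \eqref{eq:product} shows that each right multiplication \(x\mapsto xq\) is continuous. See \cite{hs} for these conventions.

Given a colouring of \(W\), we will insert fixed filler words around the letters of \(\sigma(u)\). The fillers are chosen along ultrafilters, in such a way that every filled block represents the identity of a group. A position at which \(u\) and \(v\) agree then has no influence on whether their images share a colour. Once this is known, a second application of \(\sigma\) produces a monochromatic or rainbow copy.

\section{Finding an invariant relation}\label{sec:invariant}

The group comes from the following standard fact \cite{ellis,hs}, whose proof we include.

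\begin{lemma}\label{lem:group}
There is an \(e\in\beta W\) such that \(G=e(\beta W)e\) is a group with identity \(e\).
\end{lemma}
\begin{proof}
By compactness and Zorn's lemma, choose a minimal nonempty closed left ideal \(L\) of \(\beta W\), and a minimal nonempty closed subsemigroup \(M\) of \(L\). Take \(e\in M\). Minimality gives \(Me=M\), so the closed subsemigroup \(\{x\in M:xe=e\}\) is nonempty, and hence is all of \(M\). Thus \(ee=e\), and \(G\subset L\) is a monoid with identity \(e\). If \(g\in G\), minimality gives \((\beta W)g=L\), so \(hg=e\) for some \(h\), and then \((ehe)g=e\). A monoid in which every element has a left inverse is a group.
\end{proof}

\begin{lemma}\label{lem:invariant}
For every colouring \(c\) of \(W\), there is a relation \(\sim\) between words of equal length with the following properties.
\begin{enumerate}
\item[\textup{(i)}] If \(u',v'\) arise from \(u,v\in C^m\) by inserting the same letter at the same position, then \(u\sim v\) if and only if \(u'\sim v'\).
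\item[\textup{(ii)}] For each \(m\) there are an \(n\) and a map \(\varphi\colon C^m\to C^n\), multiplying all distances by \(\sqrt p\), such that \(u\sim v\) if and only if \(c(\varphi(u))=c(\varphi(v))\). In particular, \(\sim\) is an equivalence relation.
\end{enumerate}
\end{lemma}
\begin{proof}
For each letter \(a\in\Z_p\), put \(g_a=eae\in G\). Let \(q_0=e\), and let \(q_j=g_{p-j}^{-1}\) for \(1\leq j\leq p\). The key identity is
\begin{equation}\label{eq:key}
q_0\,a\,q_1\,(a+1)\,q_2\cdots(a+p-1)\,q_p=e\qquad\text{for every }a\in\Z_p.
\end{equation}
To check it, take \(0\leq a<p\). Since \(q_j=eq_je\), the left side equals
\[\bigl(g_a\,g_{p-1}^{-1}\,g_{a+1}\,g_{p-2}^{-1}\cdots g_{p-1}\,g_a^{-1}\bigr)
\bigl(g_0\,g_{a-1}^{-1}\,g_1\,g_{a-2}^{-1}\cdots g_{a-1}\,g_0^{-1}\bigr),\]
where the brackets have \(2(p-a)\) and \(2a\) terms. In either bracket, the \(i\)th term from the left is inverse to the \(i\)th term from the right, so the bracket cancels from the middle outwards. For instance, \(p=5\) and \(a=2\) give \((g_2g_4^{-1}g_3g_3^{-1}g_4g_2^{-1})(g_0g_1^{-1}g_1g_0^{-1})\).

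To compare colours we pass to the semigroup \(W\times W\), whose elements we write as columns. By \eqref{eq:product}, the diagonal map \(w\mapsto\binom ww\) identifies \(\beta W\) with a subsemigroup of \(\beta(W\times W)\). For letters \(a,b\), set
\[[a,b]=q_0\binom ab q_1\binom{a+1}{b+1}q_2\cdots\binom{a+p-1}{b+p-1}q_p\in\beta(W\times W).\]
Let \(R=\{\binom xy:c(x)=c(y)\}\), and for \(u,v\in C^m\) define
\[u\sim v\iff R\in[u_1,v_1]\cdots[u_m,v_m].\]
We have \([a,a]=e\) by \eqref{eq:key}, and \(e[a,b]=[a,b]=[a,b]e\) because \(q_0,q_p\in G\). Inserting a common letter therefore leaves the product unchanged, which proves (i).

For (ii), we unwind the definition. Given an array \(\mathbf w=(w_{i,j})\) of words, with \(1\leq i\leq m\) and \(0\leq j\leq p\), form the concatenation
\[\varphi_{\mathbf w}(u)=\prod_{i=1}^m\Bigl(w_{i,0}\,u_i\,w_{i,1}\,(u_i+1)\,w_{i,2}\cdots(u_i+p-1)\,w_{i,p}\Bigr).\]
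This is \(\sigma(u)\) with constant coordinates inserted, so \(\varphi_{\mathbf w}\) maps \(C^m\) into some \(C^n\) and multiplies distances by \(\sqrt p\). Let `for most \(\mathbf w\)' abbreviate the string of quantifiers `for \(q_j\)-most \(w_{i,j}\)', in lexicographic order of \((i,j)\). By \eqref{eq:product},
\[u\sim v\iff\text{for most \(\mathbf w\), }\ c(\varphi_{\mathbf w}(u))=c(\varphi_{\mathbf w}(v)).\]
The string of quantifiers does not depend on \(u,v\), and it commutes with negation and finite conjunctions. As there are finitely many pairs \(u,v\in C^m\), for most \(\mathbf w\) the map \(\varphi_{\mathbf w}\) gives equal colours to all the related pairs and different colours to all the unrelated pairs. Take \(\varphi=\varphi_{\mathbf w}\) for one such \(\mathbf w\).
\end{proof}

\section{Finding a monochromatic or rainbow copy}\label{sec:copy}

What remains is a shortened form of the argument in \cite[Section 4]{pentagon}.

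\begin{proof}[Proof of Theorem \ref{thm:mainplus}]
Suppose that every \(C^n\) has a colouring with no monochromatic or rainbow copy of the dilate \(pC^k\). Together these form a colouring \(c\) of \(W\). Take \(\sim\) from Lemma \ref{lem:invariant}, and take \(\varphi\) from part (ii) with \(m=pk\).

We first observe that
\begin{equation}\label{eq:swap}
u\sim v\quad\Longrightarrow\quad u_iv_i\sim v_iu_i\ \text{ for every position }i.
\end{equation}
Indeed, write \(u=xay\) and \(v=x'by'\), with \(a,b\) in position \(i\) and the other factors possibly empty. By (i), we may insert \(a\) into both words just before this position, or just after it. This gives
\[x'aby'\sim xaay\sim x'bay'.\]
Deleting the letters of \(x'\) and \(y'\) from the two outer words leaves \(ab\sim ba\).

The set \(\varphi(\sigma(C^k))\) is a copy of \(pC^k\), so it is not rainbow. Hence \(\sigma(z)\sim\sigma(z')\) for some \(z,z'\in C^k\) with \(d=z'_i-z_i\neq0\) for some \(i\). In the \(i\)th blocks of these two words, each letter \(t\in\Z_p\) stands opposite \(t+d\). So \eqref{eq:swap} gives \(t\,(t+d)\sim(t+d)\,t\) for every \(t\). By (i), exchanging an occurrence of \(t\) with an occurrence of \(t+d\), anywhere in any word, yields an equivalent word.

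Since \(p\) is prime, the list \(0,d,2d,\dots,(p-1)d\) exhausts \(\Z_p\), and the transpositions of its consecutive terms generate all permutations of \(\Z_p\). Each block contains every letter exactly once, so these exchanges can turn any block into any other. All words of \(\sigma(C^k)\) are therefore equivalent, and \(\varphi(\sigma(C^k))\) is monochromatic. This is a contradiction, so \(C^n\MRto pC^k\) for some \(n\). Scaling by \(p^{-1}\) completes the proof.
\end{proof}

\section{Concluding remarks}

Section \ref{sec:invariant} does not use primality, and \eqref{eq:key} on its own reproves K\v{r}\'i\v{z}'s theorem that every regular polygon is Ramsey. In a finite colouring of \(W\), one colour class belongs to \(e\). By \eqref{eq:product} and \eqref{eq:key}, there are then words \(w_0,\dots,w_p\) such that this class contains \(w_0\,a\,w_1\cdots(a+p-1)\,w_p\) for all \(a\). Thus for each \(r\) there is an \(n\) with \(p^{-1/2}C^n\xto{r}C\).

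Unlike the argument of \cite{pentagon}, ours supplies no explicit bound on \(n\). It does show that the best scaling is polynomial in \(p\), because for \(p\geq5\) and \(k\geq2\) the factor \(p^{-1}\) in Theorem \ref{thm:mainplus} cannot be replaced by anything larger than \(p^{-1/2}\). To see this, consider a copy of \(\sqrt s\,C\) in \(C^n\). Each coordinate is an affine map from \(C\) to \(C\). It cannot have rank one, as its image would then contain three collinear points, so it is constant or bijective. Exactly \(s\) coordinates are therefore bijective, and these contain \(s\) zeros in total over the \(p\) points of the copy. If \(0<s<p\), then in these coordinates one point has no zeros and another has between \(1\) and \(p-1\). So colouring words by their number of zeros modulo \(p\) leaves no monochromatic \(\sqrt s\,C\), and uses too few colours for a rainbow \(\sqrt s\,C^k\). This leaves the following gap.

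\begin{question}
Does Theorem \ref{thm:mainplus} hold with \(p^{-1/2}\) in place of \(p^{-1}\)?
\end{question}

\end{document}
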